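\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\mina}{\mathcal{M}}
\newcommand{\lev}{\mathcal{P}}
\newcommand{\LW}{\mathsf{LW}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\dol}{\mbox{\textup{\$}}}
\newcommand{\pe}{\mathrel{+}=}
\def\dd{\mathinner{.\,.}}
\newcommand{\defproblem}[3]{\par\smallskip\noindent\fbox{\parbox{0.97\textwidth}{\textsc{#1}\\\textbf{Input:} #2\\\textbf{Output:} #3}}\par\smallskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{Sublinear-time sequence comparison using absent words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two sequences can be compared through their minimal absent words, the words that do not occur in a sequence although all their proper factors do. The length-weighted distance based on these words is known to be computable in time $\cO(n)$, where $n$ is the total length. Over a small alphabet, however, the input occupies $o(n)$ machine words. Here we give a deterministic sublinear-time algorithm for this distance. It determines exactly, for every length, how many words are minimal absent words of just one of the two sequences. Over a fixed-sized alphabet it takes time $\cO(n/(\sqrt{\log n}\,(\log\log n)^{\gamma}))$, for a constant $\gamma>0$, and space $\cO(n/\log n)$. Over an alphabet of size $\sigma$ it takes time $o(n\log\sigma/\sqrt{\log n})$ whenever $\log\sigma=o(\sqrt{\log n})$. The same bounds hold for circular sequences. Finally, we reduce dictionary matching to three evaluations of the distance. As a consequence, packed binary dictionary matching can be solved in time $o(n/\sqrt{\log n})$, which refutes a hypothesis used for conditional lower bounds.

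\medskip\noindent\emph{Keywords:} sequence comparison, absent words, packed words, circular words, dictionary matching
\end{abstract}

\section{Introduction}

Alignment-free methods compare sequences through the words they contain or, dually, through the words they avoid. A word is a \emph{minimal absent word} of $x$ if it is not a factor of $x$ but all its proper factors are. The set $\mina_x$ of these words determines $x$, and it has $\cO(\sigma|x|)$ elements over an alphabet of size $\sigma$~\cite{CMR}. Chairungsee and Crochemore~\cite{CC} measured the difference between $x$ and $y$ by weighting the short words of the symmetric difference $\mina_x\bigtriangleup\mina_y$. Charalampopoulos, Crochemore, Fici, Merca\c{s} and Pissis~\cite{source} dropped the restriction to short words and considered the metric
\[
\LW(x,y)=\sum_{v\in\mina_x\bigtriangleup\mina_y}\frac1{|v|^2}.
\]
Their main result~\cite[Theorem~4]{source} computes it in time and space $\cO(n)$ over a fixed-sized alphabet, where $n=|x|+|y|$.

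Later work removed the dependence on the alphabet. Time $\cO(n)$ was obtained for integer alphabets in~\cite{CCP}, and Okabe et al.~\cite{Okabe} list the symmetric difference in time $\cO(n+|\mina_x\bigtriangleup\mina_y|)$. To the best of our knowledge, no $o(n)$-time algorithm for $\LW$ was known, even for binary words.

Linear time is not the natural limit for DNA, because a word of length $n$ fits in $\cO(n/\log_\sigma n)$ machine words. For such \emph{packed} input, time $\cO(n\log\sigma/\sqrt{\log n})$ suffices for the Burrows--Wheeler transform~\cite{KK19}, for a longest common factor~\cite{LCS}, and for one shortest absent word~\cite{SAS}. Kempa and Kociumaka~\cite{KK25} showed that improving this bound for several central problems on binary words requires a faster algorithm for dictionary matching. The hypothesis that there is no such algorithm underlies the conditional lower bounds of~\cite{KK25,KK26}.

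Unlike a shortest absent word, the value $\LW(x,y)$ depends on a whole set of words. This set can have $\Theta(n)$ elements of $\Theta(n)$ different lengths, so its elements have to be counted in bulk.

\medskip\noindent\textbf{Our contributions.} Put $\kappa=10^{-7}$ and $\gamma=\kappa/2$.
\begin{enumerate}
\item[a)] We speed up the stable sorting of packed records by a factor $(\log\log n)^{\kappa}$, using the recent transposition network of~\cite{OAI} (Section~\ref{sec:sort}).
\item[b)] Our main result, Theorem~\ref{thm:main}, computes $\LW(x,y)$, and the exact number of words of every length in $\mina_x\bigtriangleup\mina_y$, in time
\begin{equation}\label{eq:main}
\cO\left(n\cdot\min\left\{1,\ \frac{\log\sigma}{\sqrt{\log n}\,(\log\log n)^{\gamma}}+\frac{\log^2\sigma}{\log n}\right\}\right).
\end{equation}
This is $o(n\log\sigma/\sqrt{\log n})$ whenever the latter is $o(n)$ (Section~\ref{sec:main}).
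\item[c)] We obtain the same bound for circular words (Section~\ref{sec:circ}).
\item[d)] We reduce dictionary matching to the computation of $\LW$ over the same alphabet. Together with b), this refutes the hypothesis above (Section~\ref{sec:dm}).
\end{enumerate}

We follow~\cite{LCS,SAS} in dividing factors by length and period, in attaching common-prefix lengths to a wavelet tree, and in using pairs of heavy paths. The counting procedures in Lemmas~\ref{lem:list}, \ref{lem:longap} and~\ref{lem:longper} replace the optimisation steps of those papers.

\section{Preliminaries}

Let $\Sigma=\{0,\ldots,\sigma-1\}$ with $2\le\sigma\le n^{\cO(1)}$. Positions start at $0$, and $w[i\dd j)$ stands for $w[i]\cdots w[j-1]$. We write $\rev(u)$ for the reverse of $u$, $\per(u)$ for its smallest period, and $\lcp(u,v)$ for the length of the longest common prefix of $u$ and $v$. As in the examples of~\cite{source}, a letter that does not occur in $x$ belongs to $\mina_x$.

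We work in the word RAM with $\Theta(\log n)$-bit machine words, in which space is measured. Logarithms are binary and $n$ is sufficiently large. The notation $\tO$ hides a factor $\log^{\cO(1)}n$ whose exponent is an absolute constant. Operations on at most $\frac12\log n$ bits are done by table lookup, and the time to build the tables is included in our bounds.

\subsection{Tools for packed words}

A \emph{$\theta$-synchronising set} of $w$ is a set $Z\subseteq[0,|w|-2\theta]$ with two properties~\cite{KK19}.
\begin{itemize}
\item \emph{Consistency}: whether $i\in Z$ depends only on $w[i\dd i+2\theta)$.
\item \emph{Density}: for $0\le i\le|w|-3\theta+1$, we have $Z\cap[i,i+\theta)=\emptyset$ if and only if $\per(w[i\dd i+3\theta-1))\le\theta/3$.
\end{itemize}

\begin{fact}[\cite{EK}]\label{f:sync}
After $\cO(n/\log_\sigma n)$-time preprocessing of a packed word of length $n$, for any $1\le\theta\le n/2$, a sorted $\theta$-synchronising set of size $\cO(n/\theta)$ can be built in time $\cO(n/\theta)$.
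\end{fact}

\begin{fact}[{\cite[Theorems~4.3 and~5.4]{KK19}}]\label{f:lce}
After $\cO(n/\log_\sigma n)$-time preprocessing of a packed word of length $n$, the $\lcp$ of any two suffixes can be found in time $\cO(1)$. Given a $\theta$-synchronising set of size $\cO(n/\theta)$ with $\theta=\cO(\log_\sigma n)$, the suffixes starting in it can be sorted in time $\cO(n/\theta)$.
\end{fact}

\begin{fact}[cf.~\cite{HPV}]\label{f:tm}
After $\cO(\sqrt n)$-time preprocessing, $t\le n^{\cO(1)}$ steps of a fixed multitape Turing machine can be simulated on packed tapes in time $\cO(1+t/\log n)$.
\end{fact}

Indeed, for a small constant $\epsilon>0$, the next $\epsilon\log n$ steps depend only on the state and on the cells within that distance of the heads. They therefore take one lookup.

\subsection{The comparison problem}

The \emph{spectrum} of $x$ and $y$ is the sequence $\Delta_\ell=|(\mina_x\bigtriangleup\mina_y)\cap\Sigma^\ell|$, so that $\LW(x,y)=\sum_\ell\Delta_\ell/\ell^2$. The spectrum may have $\Theta(n)$ non-zero terms, and the denominator of $\LW(x,y)$ need not fit in $\cO(1)$ machine words. We therefore use the following output format, for an arbitrary constant $\eta$.

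\defproblem{MAW-Spectrum}{packed words $x$ and $y$ of total length $n$}{a list of finite arithmetic progressions with integer weights such that, for every $\ell$, the total weight of those containing $\ell$ is $\Delta_\ell$; and $\LW(x,y)$ with error at most $n^{-\eta}$.}

A non-zero value of $\LW$ is at least $(n+1)^{-2}$, so the relative error can also be made any inverse polynomial.

\section{Sorting packed records}\label{sec:sort}

\subsection{Transposition}

An \emph{array of dimension $d$} is a map $f$ from $\mathbb F_5^d\times\mathbb F_5^d$ to bit strings of a common length. Its \emph{row} $r$ is the concatenation of the entries $f(r,\cdot)$. We consider straight-line programmes on rows. An instruction either takes the XOR of two rows, or applies to one row a fixed map that permutes and clears bits. The \emph{shear} moves every entry from $(r,c)$ to $(r+c,c)$.

The construction behind the next lemma is due to OpenAI~\cite{OAI}, where it is carried out on a Turing machine; see also~\cite{LLL,ZLL}. We claim no novelty for it. We prove a shortened two-stage form in order to keep the paper self-contained.

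\begin{lemma}\label{lem:shear}
There is a constant $W$ with the following property. For $d=256^j$, a batch of arrays of dimension $d$, whose size is a multiple of $W^j$, can be sheared or transposed with $\cO(d^{1-\kappa})$ instructions per row.
\end{lemma}

\begin{proof}
Transposition is the sequence $(r,c)\to(r,c-r)\to(c,c-r)\to(c,r)$. Its first and last steps act within rows, so it suffices to treat the shear. The case $j=0$ takes $\cO(1)$ instructions per row. For $j>0$, split the batch into $W$ equal parts and put each part in a \emph{register}.

\emph{Frames.} Let $h=16$ and $m=h^2$, and view $r$ and $c$ as vectors of $m$ blocks from $\mathbb F_5^{d/m}$. For an $m\times m$ matrix $M$ over $\mathbb F_5$, put $(\Phi_Mf)(r,c)=f(r-Mc,c)$. Then $\Phi_M$ commutes with XOR, $\Phi_M\Phi_{M'}=\Phi_{M+M'}$, and $\Phi_I$ is the shear. Linear changes of the coordinates $r$ and $c$ cost $\cO(1)$ per row, and they turn $M$ into a diagonal $0/1$ matrix. Hence $\Phi_M$ reduces to $\operatorname{rank}M$ shears of one block of $r$ by one block of $c$. Each of these is a recursive call in dimension $d/m$: the other blocks of $r$ index the batch, and the other blocks of $c$ are absorbed into the entries.

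A register has \emph{value} $f$ in \emph{frame} $M$ if it contains $\Phi_Mf$. \emph{Moving} it to frame $M'$ means applying $\Phi_{M'-M}$. This keeps its value and has \emph{cost} $\operatorname{rank}(M'-M)$. Values in a common frame can be added by XOR.

\emph{Two gadgets.} Let $S$ and $T$ range over the $v=560$ three-element subsets of $\{1,\ldots,h\}$. Write $S\sim T$ if $|S\cap T|=1$; each $S$ has $234$ such neighbours. Let $t_T\in\mathbb F_5^h$ be the indicator vector of $T$, and put $P_T=\frac12t_T(t_T-\frac13\mathbf 1)^{\top}$. Since $\frac12(t_S-\frac13\mathbf 1)^\top t_T=\frac12(|S\cap T|-1)$, each $P_T$ is an idempotent of rank $1$, and $P_SP_T=0$ when $S\sim T$.

A gadget uses $h\times h$ matrices as frames. It takes registers $X_T$ from $P_T$ to $I$, and registers $Y_S$ from $0$ to $I-P_S$. For each ordered pair $S\sim T$, it also takes an auxiliary register $Z_{ST}$ of arbitrary value from $0$ to $I$. Each step below is performed for all applicable indices. The first gadget is:
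\begin{enumerate}
\item $Y_S\pe Z_{ST}$. Move $Z_{ST}$ to $P_T$. $Z_{ST}\pe X_T$.
\item Move $X_T$ to $I$. Form temporary registers $C_i=\sum_{T\ni i}X_T$ and move them to $0$. $Y_S\pe\sum_{i\in S}C_i$.
\item Move $Y_S$ and $Z_{ST}$ to $I-P_S$. $Y_S\pe Z_{ST}$.
\item Move $Z_{ST}$ to $I$. $Z_{ST}\pe X_T$.
\end{enumerate}
It adds to $Y_S$ the value $\sum_{T\sim S}X_T+\sum_T|S\cap T|X_T$, which is $X_S$ modulo $2$. The second gadget is:
\begin{enumerate}
\item $Z_{ST}\pe Y_S$. Form $C_i=\sum_{S\ni i}Y_S$.
\item Move $Z_{ST}$ to $P_T$. $X_T\pe Z_{ST}$.
\item Move $Y_S$ and $Z_{ST}$ to $I-P_S$. $Z_{ST}\pe Y_S$.
\item Move $X_T$, $Z_{ST}$ and $C_i$ to $I$. $X_T\pe\sum_{S\sim T}Z_{ST}+\sum_{i\in T}C_i$.
\end{enumerate}
In the same way it adds $Y_T$ to $X_T$. Both gadgets restore the values of the $Z_{ST}$. Each $X_T$ and each $Y_S$ costs $h-1$. Each $Z_{ST}$ costs $1+(h-2)+1=h$, and the temporary registers cost $h^2$ in total.

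\emph{The network.} Take registers $X_{S,T}$ and $Y_{S,T}$ for all pairs $(S,T)$. They start in frames $\Pi=P_S\otimes P_T$ and $0$ respectively, with values $f$ and $f'$, say.
\begin{itemize}
\item For every $T$, run the first gadget on the index $S$, reading a gadget frame $M$ as $M\otimes P_T$.
\item Add $(I-P_S)\otimes(I-P_T)$ to the frames of $X_{S,T}$ and $Y_{S,T}$, at cost $(h-1)^2$ each. The frames become $(I-P_S)\otimes I+\Pi$ and $(I-P_S)\otimes I$.
\item For every $S$, run the second gadget on the index $T$, reading $M$ as $(I-P_S)\otimes I+P_S\otimes M$.
\end{itemize}
Now $X_{S,T}$ has value $f'$ in frame $I$, and $Y_{S,T}$ has value $f+f'$ in frame $I-\Pi$. Each has cost $2(h-1)+(h-1)^2=m-1$. Move a copy of $X_{S,T}$ to $I-\Pi$, at cost $1$, and add it to $Y_{S,T}$.

The initial content of $Y_{S,T}$ now lies in $X_{S,T}$, transformed by $\Phi_I$. The initial content of $X_{S,T}$ lies in $Y_{S,T}$, transformed by $\Phi_J$ with $J=I-2\Pi$. As $J^2=I$, permuting the columns by $c\mapsto Jc$ at the start and at the end turns $\Phi_J$ into $\Phi_I$.

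Each of the $2v$ gadgets has its own auxiliary registers. They start in frame $0$ and finish in frame $I$. This needs one further move of cost $h(h-1)$, made after the first gadget or before the second. So each of them costs $m$ and is sheared as well.

Altogether $W=2v^2+2v\cdot234v=470v^2$ registers are sheared, at total cost
\[
Wm-v^2+2vh^2=Wm-48v .
\]
The number $F_j$ of instructions per row therefore satisfies $F_j\le(m-48v/W)F_{j-1}+\cO(1)$. Since $48v/(Wm)>7\cdot10^{-7}>\kappa\ln m$, we have $m-48v/W<m^{1-\kappa}$, and the lemma follows.
\end{proof}

\subsection{Stable sorting}

Let $d$ be the largest power of $256$ with $\nu=5^d\le(\log n)^{1/10}$. Put
\[
s=\lfloor\log\nu\rfloor=\Theta(\log\log n),\qquad H=\lceil\sqrt{\log n}\,(\log\log n)^{\gamma}\rceil .
\]
A related use of the network for sorting in external memory appears in~\cite{LLL}.

\begin{lemma}\label{lem:sort}
A packed list of $N$ records of $H$ bits can be stably sorted by a key of at most $s$ bits in time $\cO(NHs^{1-\kappa}/\log n)+\tO(1)$.
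\end{lemma}

\begin{proof}
Let $t$ be the largest multiple of $2\nu$ with $2Ht\le\frac1{10}\log n$. Then $t=\Theta(\log n/H)$ and $t\ge2\nu^2$. Cut the list into blocks of $t\nu$ records, and extend each key by the index of its record in the block. Store a block in $\nu$ machine words of $t$ records each.

We sort each block by Leighton's columnsort~\cite{Leighton}, with the machine words as columns. It applies because $\nu$ divides $t$ and $t\ge2(\nu-1)^2$. It consists of four rounds of sorting within columns, two shifts by half a column, and two redistributions. In a redistribution every column sends $t/\nu$ prescribed records to every column. The sorting rounds and the shifts take $\cO(1)$ time per machine word.

A redistribution is followed by a sorting round, so the order of arrival is irrelevant. It is thus a transposition of a $\nu\times\nu$ array. We apply Lemma~\ref{lem:shear} to batches of $d^{\cO(1)}$ blocks, padding the last batch. The programme has $\tO(1)$ instructions, and each takes $\cO(1)$ time with its own table.

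Finally, cut each sorted block into at most $2^s\le\nu$ pieces by key, and append the pieces to one list per key. This takes time $\cO(\nu)$ per block. Concatenating these lists gives the result.
\end{proof}

Let $V_0$ be a list of $N$ words of length $g$, with $e$ bits per letter. Let $V_{i+1}$ be $V_i$ stably sorted by the letter at position $i$. \emph{Column $i$} is the sequence of the letters at position $i$ of the words of $V_i$. Computing the columns is a form of wavelet tree construction, and we follow the scheme of~\cite{Babenko,MNV}.

\begin{lemma}\label{lem:col}
If $ge\le H$ and $k=e+\lceil\log\log n\rceil$, then all columns can be computed in packed form in time $\cO(N+Ngk^2/\log n)+\tO(1)$.
\end{lemma}

\begin{proof}
We proceed in rounds of $\lceil s/e\rceil$ positions, which occupy $\cO(k)$ bits. In a round, we first extract these positions from the current list, in time $\cO(1+NH/\log n)$. A Turing machine produces their columns by $\cO(k)$ stable binary partitions of the extracted records, in $\cO(Nk^2)$ steps. We then bring the full list to its next order by radix sort, using Lemma~\ref{lem:sort} for each group of $s$ key bits.

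There are at most $g$ rounds, so by Fact~\ref{f:tm} the machine takes time $\cO(g+Ngk^2/\log n)$. There are $\cO(H/s)$ extractions and calls to Lemma~\ref{lem:sort}. Up to $\tO(1)$, they take time $\cO(NH^2s^{-\kappa}/\log n)=\cO(N)$.
\end{proof}

\section{Sequence comparison in sublinear time}\label{sec:main}

Until the proof of Theorem~\ref{thm:main} we assume $\log\sigma\le\sqrt{\log n}$. Let $x_1=x$, $x_2=y$ and $w=\dol x\dol y\dol$, where $\dol$ is a new smallest letter. Positions in $x_c$ have \emph{colour} $c$. For a sufficiently large absolute integer constant $\xi$, put
\[
e=\lceil\log(\sigma+1)\rceil,\qquad k=e+\lceil\log\log n\rceil,\qquad \tau=\Big\lfloor\frac{\log n}{100e}\Big\rfloor,\qquad L=\lceil\sigma\log n\rceil^{\xi}.
\]
Note that $L=n^{o(1)}$ and $\log L=\cO(k)$.

\subsection{Useful properties}

For $u\in\Sigma^*$, let $E(u)$ be the set of triples $(c,a,b)$, with $a,b\in\Sigma\cup\{\dol\}$, such that $aub$ occurs in $\dol x_c\dol$. For $a,b\in\Sigma$ and each colour $c$, define three bits:
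\[
A_c=[\exists b':(c,a,b')\in E(u)],\quad B_c=[\exists a':(c,a',b)\in E(u)],\quad C_c=[(c,a,b)\in E(u)].
\]
Then $aub\in\mina_{x_c}$ if and only if $A_c=B_c=1$ and $C_c=0$. Let $D(u)$ be the number of pairs $(a,b)\in\Sigma^2$ for which this holds for exactly one $c$. Thus
\[
\Delta_{\ell+2}=\sum_{|u|=\ell}D(u).
\]
If all triples of $E(u)$ share their left letter, or all share their right letter, then $A_cB_c=C_c$ and so $D(u)=0$.

Let $Z$ be a $\theta$-synchronising set of $w$. An \emph{anchor} is a position $z\in Z$ with $w[z]\ne\dol$. Its \emph{reach} is the largest $j$ such that $[z-j,z)$ contains no element of $Z$ and no position of $\dol$. \emph{Level} $j$ is the set $\lev_j$ of positions $z-j$, over all anchors $z$ of reach at least $j$. The levels are disjoint and their sizes do not increase with $j$.

\begin{lemma}\label{lem:level}
Let $u$ occur in $w$ at position $p$, with $|u|\ge3\theta-1$.
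\begin{enumerate}
\item[(i)] We have $\per(u)\le\theta/3$ if and only if $Z\cap[p,p+|u|-2\theta]=\emptyset$.
\item[(ii)] Let $u\in\Sigma^*$. If $\per(u)>\theta/3$, then exactly one level $j\le|u|-2\theta$ contains an occurrence of $u$, and it contains all of them. Otherwise no such level does.
\end{enumerate}
\end{lemma}

\begin{proof}
By density, the intersection is empty if and only if every factor of $u$ of length $3\theta-1$ has a period of at most $\theta/3$. By the Fine--Wilf theorem, consecutive such factors then have the same smallest period. This proves (i). For (ii), the smallest $j\le|u|-2\theta$ with $p+j\in Z$, if there is one, depends only on $u$, by consistency.
\end{proof}

A \emph{$\theta$-run} is a maximal fragment of $w$ with length at least $3\theta-1$ and period at most $\theta/3$. By (i), the $\theta$-runs correspond to the maximal intervals of at least $\theta$ positions in $[0,|w|-2\theta]\setminus Z$. They can therefore be listed in time $\cO(n/\theta)$, and only $\cO(n/\Lambda)$ of them have length at least $\Lambda\ge3\theta$. A run contains no $\dol$, since each of its letters occurs in it more than three times.

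We call $u$ \emph{short} if $|u|<3\tau-1$, \emph{medium} if $3\tau-1\le|u|<L$, and \emph{long} otherwise.

\subsection{Counting in a sorted list}

Consider $N\ge1$ items $(c_i,a_i,v_i)$. Here $c_i$ is a colour, $a_i\in\Sigma\cup\{\dol\}$, and $v_1\le\cdots\le v_N$ are words over $\Sigma$ of length at most $L$. For $|u|<L$, define $E(u)$ \emph{relative to the list} as the set of triples $(c_i,a_i,b)$ such that $ub$ is a prefix of $v_i\dol$. This also defines $D(u)$ relative to the list. The list is \emph{encoded} by the $\cO(k)$-bit records $(c_i,a_i,|v_i|,h_i)$, where $h_i=\lcp(v_{i-1},v_i)$ and $h_1=-1$.

A Turing machine can stably sort such records by an $\cO(k)$-bit key in $\cO(Nk^2)$ steps, using binary partitions. It can undo the sort at the same cost by remembering the key bits of each pass.

It can also keep the values $h_i$ up to date. In a partition, each record receives the minimum of the $h$-values since the previous record sent to the same part, and the first record of each part receives $-1$. After sorting by $a_i$, a record thus holds its $\lcp$ with the previous record if their letters agree, and $-1$ otherwise.

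\begin{lemma}\label{lem:list}
A fixed Turing machine, given an encoded list, outputs in $\cO(Nk^2)$ steps a sequence of $\cO(N)$ weighted intervals of $\cO(k)$ bits each. For every $0\le\ell<L$, the total weight of the intervals containing $\ell$ is $\sum_{|u|=\ell}D(u)$, relative to the list.
\end{lemma}

\begin{proof}
Write $\bar c=3-c$. Since $C_c\le A_cB_c$, checking the four values of $(C_1,C_2)$ shows that the contribution of $(a,b)$ to $D(u)$ is
\begin{equation}\label{eq:id}
A_1B_1+A_2B_2-2A_1A_2B_1B_2+\sum_{c}C_c(1-C_{\bar c})(2A_{\bar c}B_{\bar c}-1).
\end{equation}
For each item $i$ we compute three maxima of $\lcp(v_i,v_j)$, each taken to be $-1$ if no $j$ qualifies:
\begin{itemize}
\item $\pi_i$, over $j<i$ with $c_j=c_i$ and $a_j=a_i$;
\item $\mu_i$, over $j$ with $c_j\ne c_i$ and $a_j=a_i$;
\item $\mu'_i$, over $j$ with $c_j\ne c_i$.
\end{itemize}
Each maximum is attained at a nearest qualifying item. So $\mu'_i$ is found by two scans with running minima. The values $\pi_i$ and $\mu_i$ are found in the same way after sorting by $a_i$, and that sort is then undone.

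\emph{The last sum in \eqref{eq:id}.} Charge a term with $C_c=1$ to the first item $i$ with $c_i=c$, $a_i=a$ and $ub$ a prefix of $v_i$. An item with $a_i\ne\dol$ is charged once for each $\ell=|u|\ge0$ with $\pi_i\le\ell<|v_i|$. For this term,
\[
C_{\bar c}=0\iff\mu_i\le\ell,\qquad A_{\bar c}=1\iff\mu_i\ge\ell,\qquad B_{\bar c}=1\iff\mu'_i>\ell.
\]
We therefore output $[\max(\pi_i,\mu_i,0),|v_i|-1]$ with weight $-1$. If $\max(\pi_i,0)\le\mu_i<\mu'_i$, we also output $\{\mu_i\}$ with weight $2$.

\emph{The three products.} For a non-empty set $K$ of colours, let $l_K(u)$ count the letters $a\in\Sigma$ with $A_c=1$ for all $c\in K$. Define $r_K(u)$ likewise from the $B_c$. It remains to sum $l_K(u)r_K(u)$ by length.

Call item $i$ \emph{active} if $a_i\ne\dol$ and $c_i=\min K$. Put $t_i=|v_i|$ if $|K|=1$, and $t_i=\mu_i$ otherwise. Representing each letter by its first item gives
\begin{equation}\label{eq:l}
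l_K(u)=|\{i\text{ active}: u\text{ is a prefix of }v_i,\ \pi_i<|u|\le t_i\}|.
\end{equation}
Hence the intervals $(\pi_i,t_i]$ sum $l_K(u)$ by length.

Consider the compact trie of the $v_i$. Its explicit nodes are the root, the branching nodes and the $v_i$ themselves. At an implicit node, $l_K(u)>0$ implies $r_K(u)=1$. So we only need to add $l_K(u)(r_K(u)-1)$ at length $|u|$ for the $\cO(N)$ explicit nodes. A depth-first traversal of the trie is obtained from the $h_i$ and $|v_i|$ with a stack of $\cO(k)$-bit entries. It yields $r_K(u)$, which is the number of children of $u$ whose subtree contains all colours of $K$.

To obtain $l_K(u)$ we adapt Hui's colour counting~\cite{Hui}. Each active item with $\pi_i<t_i$ places a token $+1$ on the prefix of $v_i$ of length $t_i$. If $\pi_i\ge0$, it also places a token $-1$ on the prefix of length $\pi_i$. These prefixes are explicit nodes. By \eqref{eq:l}, $l_K(u)$ is the sum of the tokens in the subtree of $u$.

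During the traversal, write the tokens of an item when it is visited, and write a marker when a node is left. Label all of them with their string-depths. A token belongs to the first later marker of the same depth. Sort stably by depth, add the tokens into their markers in one scan, and undo the sort. A second traversal then forms the subtree sums. These sums can be taken modulo $2^k$, since $0\le l_K(u)\le\sigma<2^k$.

In all, we have used $\cO(1)$ sorts and $\cO(N)$ stack and arithmetic operations on $\cO(k)$-bit numbers.
\end{proof}

\subsection{Short and medium factors}

\begin{lemma}\label{lem:medium}
The values $\Delta_1,\ldots,\Delta_{L+1}$ can be computed in time $\cO(ne/H+nk^2/\log n)$ and space $\cO(n/\log_\sigma n)$.
\end{lemma}

\begin{proof}
\emph{Short factors.} Cover each $\dol x_c\dol$ by windows of at most $6\tau$ letters that start at multiples of $3\tau$. Remove duplicates with a table, in time $\cO(n/\tau)$. There remain $\cO(n^{0.06})$ windows, and they contain all factors of length at most $3\tau$. Brute force on them gives $\Delta_1$, and $D(u)$ for all short $u$, in time $n^{0.06+o(1)}$.

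\emph{Medium factors with $\per(u)\le\tau/3$.} All their occurrences lie in $\tau$-runs. Take each run together with its two neighbouring letters. If the run is longer than $2L$, shorten it by a multiple of its period to a length in $(2L-\tau,2L]$. This preserves the set of factors of length at most $L+1$.

The period is found by a lookup on the first $\tau$ letters. The resulting word is determined by these letters, its length and the two neighbours. After removing duplicates within each colour, only $n^{0.01+o(1)}$ words of length $\cO(L)$ remain. We again use brute force.

\emph{Medium factors with $\per(u)>\tau/3$.} Take the levels for $\theta=\tau$. For $j<L$, form a list with one item for each $p\in\lev_j$. The item consists of the colour of $p$, the letter $w[p-1]$, and the longest $\dol$-free word of length at most $L$ starting at $p$. Apply Lemma~\ref{lem:list}, and clip its intervals to $[\max(j+2\tau,3\tau-1),L-1]$. By Lemma~\ref{lem:level}, this counts each required $D(u)$ exactly once and counts nothing else.

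It remains to produce the encoded lists. We do so in phases of $g=\lfloor H/e\rfloor\ge1$ levels, imagining $w$ padded on the left with $\dol$'s. A phase that starts at level $j$ receives $\lev_j$ sorted by suffixes. Fact~\ref{f:lce} provides this order for $j=0$. The order for $j+g$ is obtained by discarding the anchors of insufficient reach and running a stable counting sort on the $g$ preceding letters. This takes time $\cO(|\lev_j|+2^H)$.

For each $p\in\lev_j$ we create, in time $\cO(1)$, the word $\rev(w[p-g\dd p))$ and an $\cO(k)$-bit record. The record holds the colour and three numbers capped at $L$: the reach of the anchor, the distance from $p$ to the next $\dol$, and the $\lcp$ with the preceding suffix in the list. Lemma~\ref{lem:col} computes the columns of these words.

A Turing machine now performs steps $i=0,\ldots,g-1$. At step $i$ its records represent the positions $p-i$, for $p\in\lev_j$, in suffix order and with their capped $\lcp$ values. Column $i$ then lists their preceding letters in the same order. The records of reach at least $j+i$ form $\lev_{j+i}$. The machine extracts their encoded list by adding $i$ to the stored distances, taking running minima of the $\lcp$ values, and capping at $L$ and at the word lengths. It applies Lemma~\ref{lem:list} to this list.

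The machine then stably sorts all records by column $i$, maintaining the $\lcp$ values as described above. It adds $1$ to each value and caps it at $L$. This establishes the invariant for step $i+1$.

The output intervals are packed in chunks of $\Theta(\log n)$ bits, at most $\frac12\log n$ each. For each chunk we increment a counter indexed by its contents. After the last phase, the counters are expanded in time $n^{1/2+o(1)}$.

By Fact~\ref{f:tm} and Lemma~\ref{lem:col}, a phase takes time $\cO(|\lev_j|(1+gk^2/\log n))+n^{o(1)}$, and there are at most $L$ phases. The levels are disjoint and non-increasing in size. So the sum of $|\lev_j|$ over all phases is $\cO(n/\tau+n/g)=\cO(n/g)$, which gives the time bound. Each phase uses space $\cO(n/\tau)$.
\end{proof}

\subsection{Long factors}

For each $\Lambda=L,2L,4L,\ldots$ up to $n$, we treat the words $u$ with $\Lambda\le|u|<2\Lambda$. We use the anchors and runs for $\theta=\lfloor\Lambda^{9/10}\rfloor$, given by Fact~\ref{f:sync}. The contribution of these words is reported as progressions with positive weights, contained in $[\Lambda+2,2\Lambda+2)$.

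\begin{lemma}\label{lem:longap}
The contribution of the words with $\per(u)>\theta/3$ can be computed in time $\tO(\sigma^2n\Lambda^{-1/15})$.
\end{lemma}

\begin{proof}
For an anchor $z$ of reach $\rho$, let $X_z$ be the reverse of the $\min(\rho,2\Lambda)$ letters before $z$. Let $Y_z$ be the longest $\dol$-free word of length at most $2\Lambda$ starting at $z$. By Lemma~\ref{lem:level}, the relevant factors correspond bijectively to pairs $(\alpha,\beta)$ through $u=\rev(\alpha)\beta$. Here $|\beta|\ge2\theta$, $\Lambda\le|\alpha|+|\beta|<2\Lambda$, and for some $z$ the words $\alpha$ and $\beta$ are prefixes of $X_z$ and $Y_z$. The anchors $z$ with this property give all occurrences of $u$.

Build the compact tries of the $X_z$ and of the $Y_z$ in time $\tO(n/\theta)$, applying Fact~\ref{f:lce} to $w$ and $\rev(w)$. Partition the explicit and implicit nodes of each trie into heavy paths~\cite{ST}, so that any path from the root meets $\cO(\log n)$ of them.

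Consider heavy paths $Q$ and $R$ in the first and second trie. Each anchor $z$ for which $X_z$ meets $Q$ and $Y_z$ meets $R$ gives a \emph{point} $(i_z,j_z)$, formed by the last depths at which they do so. Over all pairs $(Q,R)$ there are $\tO(n/\theta)$ points. We show that a pair with $N\ge1$ points takes time $\tO(N\Lambda^{5/6})$ for each $(a,b)\in\Sigma^2$. This proves the lemma, since $\frac56-\frac9{10}=-\frac1{15}$.

A \emph{cell} $(i,j)$, with $j\ge2\theta$, stands for the word $u$ given by the nodes of $Q$ and $R$ at depths $i$ and $j$. We count cells by the value of $i+j$ and keep only the values in $[\Lambda,2\Lambda)$. The occurrences of $u$ are the points with $i_z\ge i$ and $j_z\ge j$. Let $Q(i)$ be the letter that continues $Q$ below depth $i$, or $\dol$ if there is none, and define $R(j)$ likewise. The left letter of an occurrence is $Q(i)$ if $i_z>i$, and $w[z-i_z-1]$ if $i_z=i$. The right letter is symmetric.

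Hence the six bits $A_c,B_c,C_c$ of a cell are given by $\cO(1)$ orthogonal range emptiness queries on $\cO(1)$ subsets of the points. With range trees, these take time $\tO(1)$ after $\tO(N)$ preprocessing.

If $D(u)\ne0$, then $u$ has two different left letters and two different right letters. So $i$ is some $i_z$ and $j$ is some $j_z$. If $N\le\Lambda^{5/6}$, we simply test these at most $N^2$ cells.

Otherwise, cut the rectangle of cells into $\cO(\Lambda^{4/3})$ tiles of side at most $\Lambda^{1/3}$. Tiles that contain a point are tested cell by cell, in total time $\tO(N\Lambda^{2/3})$.

Now let $I\times J$ be a tile with no point. An occurrence for one of its cells is either an \emph{upper} point, with $j_z>\max J$, or a \emph{side} point, with $j_z\in J$ and $i_z>\max I$. Let $U(i)$ be the set of pairs (colour, left letter at depth $i$) of the upper points with $i_z\ge i$. Let $V(j)$ be the set of pairs (colour, right letter at depth $j$) of the side points with $j_z\ge j$. Then
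\[
E(u)=\{(c,a',R(j)):(c,a')\in U(i)\}\cup\{(c,Q(i),b'):(c,b')\in V(j)\}.
\]
The \emph{type} of $i$ records whether $Q(i)=a$ and, for each $c$, whether $U(i)$ contains the colour $c$ and whether it contains $(c,a)$. Define the type of $j$ symmetrically. Each type is found by $\cO(1)$ range queries, and the two types determine all six bits.

For each of the $\cO(1)$ pairs of types that make $(a,b)$ count, convolve the indicator vectors of these types on $I$ and on $J$. This counts the cells for every value of $i+j$, in time $\tO(\Lambda^{1/3})$ by fast integer multiplication~\cite{SS}. All tiles without points thus take time $\tO(\Lambda^{5/3})$, which is $\tO(N\Lambda^{5/6})$. The counts are reported as one-term progressions.
\end{proof}

\begin{lemma}\label{lem:longper}
The contribution of the words with $\per(u)\le\theta/3$ can be computed in time $\tO(\sigma^2n\Lambda^{-1/10})$.
\end{lemma}

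\begin{proof}
Every occurrence of such a word lies in one of the $\cO(n/\Lambda)$ $\theta$-runs of length at least $\Lambda$, and has the same smallest period as that run. In time $\tO(\theta)$ per run, group these runs by their \emph{root} $\lambda$, the least rotation of their period word.

Fix a group of $N$ runs, and let $p=|\lambda|\le\theta/3$. Give every position in a run its \emph{phase}, its index modulo $p$ in $\lambda\lambda\cdots$. A word $u$ of the group is determined by its length and its starting phase $i$. Its ending phase is $j=(i+|u|)\bmod p$.

An occurrence of $u$ is preceded by $a^*=\lambda[(i-1)\bmod p]$ exactly when it does not start a run. It is followed by $b^*=\lambda[j]$ exactly when it does not end one. So $D(u)\ne0$ requires $i$ to be the starting phase of a run and $j$ to be the ending phase of a run. There are at most $\min(N,p)^2\le Np$ such pairs $(i,j)$.

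Let $\alpha_c(i,a)$ be the greatest length of a fragment that lies in a run of the group of colour $c$, starts at phase $i$, and is preceded by $a$. It is $-1$ if there is no such fragment. Define $\beta_c(j,b)$ symmetrically. Each value takes time $\cO(N)$, so all of them take time $\cO(\sigma Np)$. Now
\[
A_c=[\,|u|\le\alpha_c(i,a)\,],\qquad B_c=[\,|u|\le\beta_c(j,b)\,].
\]
If $b=b^*$, then $C_c=[\,|u|<\alpha_c(i,a)\,]$. If $a=a^*$, then $C_c=[\,|u|<\beta_c(j,b)\,]$. Otherwise, $C_c=1$ exactly when some run of colour $c$ equals $u$ and has neighbours $a$ and $b$.

Fix $(i,j,a,b)$, and let $N_{ij}$ be the number of runs with phases $(i,j)$. The lengths congruent to $j-i$ modulo $p$ in $[\Lambda,2\Lambda)$ split into $\cO(1+N_{ij})$ progressions on which all six bits are constant. We report those on which $(a,b)$ counts, shifted by $2$. As $\sum N_{ij}=N$, the group takes time $\tO(\sigma^2Np)$. All groups together take time $\tO(\sigma^2\theta n/\Lambda)$.
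\end{proof}

Combining the three ranges of lengths gives the main result.

\begin{theorem}\label{thm:main}
Problem \textsc{MAW-Spectrum} can be solved deterministically within the time bound \eqref{eq:main}. If $\log\sigma\le\sqrt{\log n}$, the space is $\cO(n/\log_\sigma n)$. In particular, over a fixed-sized alphabet the time is $\cO(n/(\sqrt{\log n}\,(\log\log n)^{\gamma}))$ and the space is $\cO(n/\log n)$.
\end{theorem}

\begin{proof}
Let $\log\sigma\le\sqrt{\log n}$. Lemma~\ref{lem:medium} gives $\Delta_1,\ldots,\Delta_{L+1}$ within the stated bounds, because $k^2=\cO(\log^2\sigma+(\log\log n)^2)$. Lemmas~\ref{lem:longap} and~\ref{lem:longper} give the rest of the spectrum in time $\tO(\sigma^2nL^{-1/15})$. This also bounds the number of progressions.

To evaluate $\LW$, we sum the first $L+1$ terms directly. Any other progression has the form $\{M-tp:0\le t\le t'\}$ with $t'p\le M/2$, and
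\[
\sum_{t=0}^{t'}\frac1{(M-tp)^2}=\frac1{M^2}\sum_{r\ge0}(r+1)\Big(\frac pM\Big)^r\sum_{t=0}^{t'}t^r .
\]
The first $\cO(\log n)$ terms of this series give any prescribed inverse polynomial error. The power sums follow from their usual recurrence, on integers of $\cO(\log^2n)$ bits. So each progression takes time $\tO(1)$. For $\xi$ large enough, all the work on long factors takes time, and hence space, $\cO(n/\log n)$.

If $\log\sigma>\sqrt{\log n}$, the required bound is $\cO(n)$, which is known for $\LW$~\cite{CCP}. For the spectrum, replace letters by their ranks. Then run the procedure of Lemma~\ref{lem:list} on the RAM, with $L=n+1$ and a single list of all positions $p\ge1$ in suffix order. A position holding $\dol$ takes the colour of the word it ends. With counting sort and constant-time $\lcp$ queries, every step takes time $\cO(n)$.
\end{proof}

\section{Circular sequences}\label{sec:circ}

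For a non-empty word $x$, the minimal absent words of the circular word $\tilde x$ are those of the language of factors of powers of $x$. They have length at most $|x|$~\cite[Lemma~5]{source}.

Let $X$ and $Y$ be powers of $x$ and $y$ with lengths in $[2n,3n]$. They can be built by doubling in time $\cO(n/\log_\sigma n)$. Up to length $n$, they have the same factors as $\tilde x$ and $\tilde y$, and hence the same minimal absent words. The spectrum of $\tilde x$ and $\tilde y$ is therefore the spectrum of $X$ and $Y$ cut off at length $n$. Cutting the progressions before evaluating $\LW$ gives the following.

\begin{theorem}
The spectrum of two circular words of total length $n$, and their distance $\LW(\tilde x,\tilde y)$, can be computed within the bounds of Theorem~\ref{thm:main}.
\end{theorem}

\section{From dictionary matching to minimal absent words}\label{sec:dm}

\defproblem{DictionaryMatching}{a packed text $t$ and packed patterns $p_1,\ldots,p_q$ of a common length $m\ge2$}{whether some $p_i$ occurs in $t$.}

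We show that this problem amounts to deciding whether one triangle inequality for $\LW$ is strict.

\begin{lemma}\label{lem:dm}
Let $N=|t|+qm$. In time $\cO(q+N/\log_\sigma N)$ one can construct packed words $G,X,Y$ of length $\cO(N)$, over the same alphabet, with the following property. The number
\[
\Gamma=\LW(G,X)+\LW(G,Y)-\LW(X,Y)
\]
is $0$ if no pattern occurs in $t$, and is at least $2/(5m)^2$ otherwise.
\end{lemma}

\begin{proof}
Let $\varphi$ be the morphism $a\mapsto110a0$. Put $u_i=\varphi(p_i)$ and $u_{q+1}=u_1$. In an image of $\varphi$, the factor $11$ occurs only at the start of a code word. So $u_i$ occurs in $\varphi(t)$ if and only if $p_i$ occurs in $t$.

Let $s=1110000$. Each $u_i$ starts with $11$, ends with $0$, has length at least $10$, and avoids $111$ and $0000$. Hence no occurrence of $u_i$ can overlap an occurrence of $s$.

Let $u_i'$ and $u_i''$ be $u_i$ without its last and without its first letter, respectively. Put $G_i=u_i''\,s\,u_{i+1}'$ and
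\[
G=G_1\,s\,G_2\,s\cdots s\,G_q,\qquad X=G\,0\,s\,u_2\,s\cdots s\,u_q,\qquad Y=G\,s\,\varphi(t).
\]
These words are built by table lookups within the stated time. Every $u_i$ is a minimal absent word of $G$. Every $u_i$ occurs in $X$, as $G0$ ends with $u_1$. Finally, $u_i$ occurs in $Y$ exactly when $p_i$ occurs in $t$.

Let $\mathcal U=\mina_G\bigtriangleup\mina_X$ and $\mathcal V=\mina_G\bigtriangleup\mina_Y$. Since $\mathcal U\bigtriangleup\mathcal V=\mina_X\bigtriangleup\mina_Y$, we have $\Gamma=2\sum_{v\in\mathcal U\cap\mathcal V}|v|^{-2}$. If $p_i$ occurs in $t$, then $u_i\in\mathcal U\cap\mathcal V$, and the lower bound follows.

Suppose now that no pattern occurs in $t$. A factor of $X$ that contains no $u_i$ lies within $G$, within some $G_i$, or within $u_q''$. It is therefore a factor of $G$. Conversely, $G$ is a factor of $X$. It follows that every $v\in\mathcal U$ contains some $u_i$. If $v=u_i$, then $v$ belongs to both $\mina_G$ and $\mina_Y$. If $u_i$ is a proper factor of $v$, then $v$ belongs to neither. In both cases $v\notin\mathcal V$, so $\Gamma=0$.
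\end{proof}

Each of the three instances has total length at least $10m$, so precision $\eta=3$ distinguishes the two cases. With Theorem~\ref{thm:main} we obtain the following.

\begin{theorem}\label{thm:dm}
Problem \textsc{DictionaryMatching}, for a binary text of length $n$ and $\cO(n/\log n)$ patterns of length $\Theta(\log n)$, can be solved deterministically in time $\cO(n/(\sqrt{\log n}\,(\log\log n)^{\gamma}))$.
\end{theorem}

The premise stated in~\cite[Section~8.1]{KK26}, that this problem has no $o(n/\sqrt{\log n})$-time algorithm, is therefore false. The reductions in~\cite{KK25,KK26} remain valid.

\section{Final remarks}

We have shown that two linear or circular sequences over a small alphabet can be compared, using all their minimal absent words, in less time than it takes to list those words or to read the sequences letter by letter.

The gain beyond $n\log\sigma/\sqrt{\log n}$ is purely asymptotic, since the constants in Section~\ref{sec:sort} are enormous. We have not optimised $\gamma$: any larger exponent $\kappa<1$ in Lemma~\ref{lem:shear} gives $\gamma=\kappa/2$. Using ordinary binary partitions in Lemma~\ref{lem:sort}, with $H=\Theta(\sqrt{\log n})$, avoids the network altogether and gives time $\cO(n\min\{1,\log\sigma/\sqrt{\log n}\})$.

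We have not proved that our bound is optimal, and whether time $\cO(n/\log_\sigma n)$ is attainable remains open. By Lemma~\ref{lem:dm}, any further improvement for $\LW$ on binary words, down to that bound, would carry over to packed dictionary matching.

\end{document}
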